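\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathbb I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\BlackBox}{\hfill\ensuremath{\blacksquare}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Sharp Bayes-Risk Bounds for Divide-and-Conquer Neural Estimation of Point Process Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
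\maketitle

\begin{abstract}
Divide-and-conquer neural Bayes estimators process a point pattern block by block, and then aggregate either blockwise summaries or blockwise parameter estimates. Summaries are known never to give the larger Bayes risk, but this does not say how much they gain. Here, we prove a reverse inequality for large, dependent and possibly overlapping blocks in $\R^p$. For a well-trained block network, the ratio of the two squared-error risks is at most $\Gamma+M\eps$ to leading order. In this expression $\Gamma\le(9/8)^p$ is an explicit function of the overlap, $M$ is the ratio of domain volume to block volume, and $\eps$ is the relative excess risk of the block network. Both terms are attained, with these constants, in every model that we consider. We also show that summaries of a fixed dimension remove both losses. They come arbitrarily close to the full-data Bayes risk, for any overlap and any number of blocks. The results apply to the log-Gaussian Cox process and to the spatiotemporal Hawkes process.
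\end{abstract}

\section{Introduction}

Point patterns recorded over large regions or long periods are common in ecology, epidemiology and seismology. Standard models include the log-Gaussian Cox process (LGCP; M{\o}ller et al., 1998) and the Hawkes process (Hawkes, 1971), whose likelihoods are costly or impossible to evaluate. Neural Bayes estimators (Sainsbury-Dale et al., 2024) avoid the likelihood by learning the Bayes estimator from simulations. For large domains, Hector and Lenzi (2025) apply a network to each of many blocks and combine the resulting estimates. Kang et al.\ (2026) instead pass the last hidden layer of the block network, the blockwise summary, to a second network.

The theoretical support for this choice is Proposition~1 of Kang et al.\ (2026). If $R_Z^*$ and $R_U^*$ are the Bayes risks attainable from the summaries and from the estimates, then $R_Z^*\le R_U^*$. Their Corollary~2 writes the squared-error gap as the mean squared distance between two posterior means. Neither statement says whether the gap is positive, how large it can be, or how far either risk lies from the full-data risk $R_Y^*$.

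Related questions have been studied mainly for independent or exchangeable data. Averaging subsample estimates is efficient when the number of subsamples is small relative to their size (Zhang et al., 2013; Rosenblatt and Nadler, 2016), and Ou et al.\ (2021) combine subset posteriors for time series. R\"odder et al.\ (2025) analyze the risk of neural estimators from independent replicates. Wehenkel et al.\ (2026) show that training on sets of size at most two recovers a mean-pooled sufficient statistic when one exists. Closest to our positive results, Jiang et al.\ (2026) prove that mean-pooled features of growing dimension are efficient for independent observations. Blocker and Meng (2013) ask when separately computed sufficient statistics remain sufficient under dependence. None of these works bounds $R_U^*/R_Z^*$ for dependent, overlapping blocks.

In this work, we determine how large that ratio can be when the blocks are large. Estimates lose efficiency in two ways. Overlap costs a geometric factor $\Gamma$, and the training error $\eps$ of the block network is multiplied by the effective number of blocks $M$. When the blocks tile the domain, the worst-case ratio converges to exactly $1+M\eps$. When they overlap and $\eps\downarrow0$, it converges to exactly $\Gamma$, whose largest value is $(9/8)^p$. We then show which coordinates a summary should contain in order to avoid both losses.

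Several ingredients are classical. The formula $\E\tr J^{-1}$ for the limiting Bayes risk and its derivation by integration by parts go back to Borovkov and Sakhanenko (1980); see also Gill and Levit (1995). We use this formula only as a tool. We prove the version we need from superadditivity of Fisher information (Kagan and Landsman, 1997) and a one-step estimator built from split data, in the spirit of Ryd\'en (1994). Nonnegative optimal weights for convex correlations appear in H\'ajek (1956). The number $9/8$ is Tukey's (1948) bound for weights that are wrong by a factor of two. Our bias corrections are forms of indirect inference (Gouri\'eroux et al., 1993).

Section~\ref{sec:setting} describes the estimators and the assumptions. Section~\ref{sec:results} gives the risk comparisons, Section~\ref{sec:models} applies them to the two models, and Section~\ref{sec:discussion} states what remains open. Proofs are in the appendix.

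\section{Divide-and-Conquer Neural Bayes Estimation}
\label{sec:setting}

Let $Y$ be a point process on $\R^p$ that is stationary under each $P_\theta$, and let $Y_W$ be its restriction to $W$. The parameter space $\Theta\subset\R^q$ is a compact box with nonempty interior. The prior has a positive, continuously differentiable density $\pi$. We write $\E_\theta$ for expectation given $\theta$, and $\E$ for expectation under the joint law of $(\theta,Y)$.

\subsection{Domain Partitioning}

Fix $a>1$, and call a box \emph{admissible} if its longest side is at most the $a$th power of its shortest side. The domain $\D$ is an admissible box. Each of its sides is covered by finitely many subintervals of length $\ell$, in arbitrary positions. The blocks $\D_1,\dots,\D_m$ are the products of these intervals. We call this a \emph{configuration}; blocks with unequal sides are covered by rescaling the axes. A sequence of configurations has \emph{fixed shape} if its members are dilations of one another. Put
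\[
n=\ell^p,\qquad N=|\D|,\qquad M=N/n,
\]
and define the \emph{overlap factor}
\begin{equation}
\Gamma=\frac{N}{n^2}\ \min_{w\in\R^m:\ \sum_jw_j=1}\ \sum_{j,k}w_jw_k\,|\D_j\cap\D_k|.
\label{eq:Gamma}
\end{equation}

\begin{lemma}
\label{lem:geometry}
\begin{enumerate}
\item[(a)] The minimum in \eqref{eq:Gamma} is attained by nonnegative weights that satisfy $\sum_kw_k|\D_j\cap\D_k|=\Gamma n^2/N$ for every $j$.
\item[(b)] We have $1\le\Gamma\le(9/8)^p$. The lower bound is attained when the blocks tile $\D$. The upper bound is attained by two blocks per axis that overlap by one half.
\item[(c)] If every block is cut into $k^p$ equal cubes, the resulting configuration has overlap factor at most $(1+2/k)^p$.
\end{enumerate}
\end{lemma}

\subsection{Blockwise Summaries and Estimates}

As in Kang et al.\ (2026), the fitted maps are held fixed. A measurable map $h$ sends a pattern on $[0,\ell]^p$ to a summary in $\R^d$, and an affine map $T$ turns it into an estimate $u=T\circ h\in\R^q$. Let $h_j$ and $u_j$ be their values on $\D_j$, after translation. Put $Z=(h_j)_{j\le m}$ and $U=(u_j)_{j\le m}$. The configuration is known to the aggregator. If it is random and independent of $(\theta,Y)$, our bounds hold conditionally on it.

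Let $R_Y^*$, $R_Z^*$ and $R_U^*$ be the squared-error Bayes risks based on $Y_\D$, $Z$ and $U$. Let $u^*$ be the posterior mean given one block, and $R_\ell^*$ its risk. The \emph{relative excess risk} of the block network is
\[
\eps=\frac{\E\|u-\theta\|^2}{R_\ell^*}-1=\frac{\E\|u-u^*\|^2}{R_\ell^*}.
\]
This is the quantity that single-block training under squared-error loss makes small.

\subsection{Model Assumptions}

Distances between sets are measured in the supremum norm.

\begin{assumption}[Score]
\label{as:score}
For each box $W$ with sides at least one, there is a measurable $S_W=S_W(\theta,Y_W)\in\R^q$ with $\E_\theta\|S_W\|^4\le K|W|^2$, where $K$ is a constant. For every bounded statistic $F$ of $Y_W$, the map $\theta\mapsto\E_\theta F$ is continuously differentiable with gradient $\E_\theta(FS_W)$.
\end{assumption}

\begin{assumption}[Mixing]
\label{as:mixing}
For every $k$ there is a constant $K_k$ with the following property. If a box $A$ and a Borel set $B$ are at distance $r\ge1$, then
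\[
|P_\theta(E\cap E')-P_\theta(E)P_\theta(E')|\le K_k(1+|A|)\,r^{-k}
\]
for all $\theta$, all $E\in\sigma(Y_A)$ and all $E'\in\sigma(Y_B)$.
\end{assumption}

\begin{assumption}[Identification]
\label{as:pilot}
There is a statistic $\psi\in\R^{d_0}$ of the pattern in a fixed cube, with every moment bounded uniformly in $\theta$, such that $\|\E_\theta\psi-\E_{\theta'}\psi\|\ge c\|\theta-\theta'\|$ for some $c>0$ and all $\theta,\theta'$.
\end{assumption}

The \emph{pilot coordinates} of a block are the $d_0$ components of the average of $\psi$ over a maximal lattice of nonoverlapping translates of that cube inside the block. They may be very inefficient.

\section{Bayes-Risk Comparison for Blockwise Aggregation}
\label{sec:results}

Assumptions~\ref{as:score}--\ref{as:pilot} are in force throughout, and $\ell$ is sufficiently large. We write $C$ for constants and $\delta_\ell$ for positive quantities that tend to zero as $\ell\to\infty$. They may depend on the model, the prior and $a$. They do not depend on $h$, $T$, $d$ or the configuration. Constants $C_p$ depend only on $p$.

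\subsection{A Reverse Inequality}

\begin{theorem}
\label{thm:reverse}
For all maps $h,T$ and all configurations,
\[
R_Y^*\le R_Z^*\le R_U^*\le
\Big\{\Gamma+M\eps+C_p\sqrt{(\Gamma-1)\eps}+\delta_\ell M(1+\eps)\Big\}R_Y^*.
\]
In particular, the expression in braces is an upper bound for $R_U^*/R_Z^*$.
\end{theorem}

The middle inequality is that of Kang et al.\ (2026). The last one is proved in Appendix~\ref{app:reverse}, using a weighted average of the estimates. Overlap makes this average weight the domain unevenly, which gives $\Gamma$. An error shared by all blocks does not average out, which gives $M\eps$.

\subsection{Bounds That Hold for Any Number of Blocks}

The factor $M$ disappears if the summaries contain any estimator with the correct rate. For the estimates alone, it disappears outside a small set of parameter values.

\begin{theorem}
\label{thm:uniform}
\begin{enumerate}
\item[(a)] Suppose that some $\Theta$-valued function $\tilde\theta$ of $Z$ satisfies
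\begin{equation}
\sup_\theta\E_\theta\|\tilde\theta-\theta\|^{q+3}\le K_0N^{-(q+3)/2}.
\label{eq:pilot}
\end{equation}
Then, with $C$ and $\delta_\ell$ depending also on $K_0$,
\[
R_Z^*\le\Big\{\Gamma+C\eps+C\sqrt{(\Gamma-1)\eps}+\delta_\ell\Big\}R_Y^*.
\]
If $h$ contains the pilot coordinates, then \eqref{eq:pilot} holds with one $K_0$ for all configurations.
\item[(b)] For every $u$ there is a set $\Theta_0$, with prior probability at least $1-C(\eps+\delta_\ell)^{1/3}$, such that in every configuration some function $g$ satisfies
\[
\E\big[\|g(U)-\theta\|^2\,\ind(\theta\in\Theta_0)\big]\le\big\{\Gamma+C(\eps+\delta_\ell)^{1/3}\big\}R_Y^*.
\]
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:uniform}, shows that a small excess risk forces the \emph{derivative} of the bias of $u$ to be small in mean square. The bias can therefore be evaluated at a crude estimate and subtracted. Combining part (a) with Lemma~\ref{lem:geometry}(c) also removes the cost of overlap.

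\begin{corollary}
\label{cor:design}
Fix $k\ge1$. Let $h$ contain the pilot coordinates, together with the values on each of the $k^p$ subcubes of an estimator whose relative excess risk, for cubes of side $\ell/k$, is $\eps'$. This requires $qk^p+d_0$ coordinates. In every configuration,
\[
R_Z^*\le\big\{1+C(k^{-1}+\eps')+\delta_{\ell/k}\big\}R_Y^*.
\]
If the blocks tile $\D$, one may take $k=1$ and omit the term $k^{-1}$.
\end{corollary}

\subsection{Sharpness}

We next show that both leading terms of Theorem~\ref{thm:reverse} occur in every model, for maps whose summaries lose almost nothing.

\begin{theorem}
\label{thm:sharp}
Let $\eps_0\ge0$ and $\zeta>0$. There are a dimension $d$ and, for each large $\ell$, maps $h,T$ with $\eps\le\eps_0+\zeta$ that have the following properties.
\begin{enumerate}
\item[(a)] $R_Z^*\le(1+\zeta)R_Y^*$ in every configuration.
\item[(b)] For every fixed shape, $\liminf_{\ell\to\infty}R_U^*/R_Y^*\ge\Gamma+M\eps_0$.
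\item[(c)] If $m$ is bounded by a fixed power of $\ell$, then $\liminf_{\ell\to\infty}R_U^*/(MR_Y^*)\ge\eps_0$.
\end{enumerate}
\end{theorem}

The construction is given in Appendix~\ref{app:sharp}. Theorems~\ref{thm:reverse} and~\ref{thm:sharp} together give the worst case.

\begin{corollary}
\label{cor:worst}
Fix a shape. Let $\mathcal W_\ell(\eps_0)$ be the supremum of $R_U^*/R_Z^*$ over all $d$ and all maps with $\eps\le\eps_0$. For every $\eps_0>0$,
\[
\Gamma+M\eps_0\le\liminf_{\ell\to\infty}\mathcal W_\ell(\eps_0)
\le\limsup_{\ell\to\infty}\mathcal W_\ell(\eps_0)\le\Gamma+M\eps_0+C_p\sqrt{(\Gamma-1)\eps_0}.
\]
For a tiling, $\mathcal W_\ell(\eps_0)\to1+M\eps_0$. For any shape, both limits tend to $\Gamma$ as $\eps_0\downarrow0$.
\end{corollary}

\begin{remark}
When $\eps_0=0$, the estimate in Theorem~\ref{thm:sharp} is just the block posterior mean, rounded at a small fixed multiple of $n^{-1/2}$. The loss $\Gamma$ therefore needs no defect in training. Some limit on precision is necessary for a lower bound, since a measurable estimate could encode the whole block in its trailing digits.
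\end{remark}

\subsection{Uncertainty Quantification}

Kang et al.\ (2026) train their aggregator with the loss $L_Q$ obtained by summing the quantile loss $L_\tau(x,c)=(c-x)\{\ind(c>x)-\tau\}$ over the coordinates of $\theta$ and over finitely many levels $\tau\in(0,1)$. Efficiency under squared error carries over to this loss.

\begin{proposition}
\label{prop:quantile}
With $C$ and $\delta_\ell$ depending also on the levels,
\[
1\le\frac{R_Z^*(L_Q)}{R_Y^*(L_Q)}\le1+C\Big(\frac{R_Z^*}{R_Y^*}-1\Big)^{1/2}+\delta_\ell,
\]
and the same holds with $U$ in place of $Z$.
\end{proposition}

Appendix~\ref{app:quantile} proves this by Stein's method. Thus the summaries of Corollary~\ref{cor:design} are also nearly optimal for posterior quantiles.

\section{Application to Point Process Models}
\label{sec:models}

We consider stationary versions of the two models of Kang et al.\ (2026). The LGCP on $\R^2$ has intensity $\exp\{\gamma+w(x)\}$, where $w$ is a centered Gaussian field with covariance $\kappa e^{-\|x-x'\|/\rho}$. The Hawkes process on $\R^2\times\R$ has background rate $e^\beta$, branching ratio $\alpha$ and offspring density
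\[
k_\theta(s,t)=(2\pi\eta\phi^2)^{-1}e^{-t/\eta-\|s\|/\phi}\,\ind(t>0).
\]

\begin{proposition}
\label{prop:models}
Assumptions~\ref{as:score}--\ref{as:pilot} hold with $d_0=q$ in both of the following cases:
\begin{enumerate}
\item[(a)] the LGCP, with $(\gamma,\kappa,\rho)$ in a compact box in $\R\times(0,\infty)^2$;
\item[(b)] the Hawkes process, with $(\beta,\alpha,\eta,\phi)$ in a compact box in $\R\times(0,1)\times(0,\infty)^2$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:models}. For a tiling by large blocks, six summary coordinates therefore suffice for first-order efficiency in the LGCP, and eight in the Hawkes process. The LGCP prior of Kang et al.\ (2026) is covered as it stands. Their Hawkes prior must be restricted to keep $\alpha$ away from $0$ and $1$.

The full domains of their LGCP simulation, Hawkes simulation and whale call analysis have $(\Gamma,M)$ approximately equal to $(1.20,\,5.8)$, $(1.12,\,20.6)$ and $(1.23,\,29.6)$. These values describe large-block limits of those shapes, and not the reported experiments.

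\section{Discussion}
\label{sec:discussion}

We have turned the inequality $R_Z^*\le R_U^*$ into a two-sided comparison whose leading terms cannot be improved. The results also suggest a change in design. Single-block training constrains only $T\circ h$, so it need not put anything useful in the other coordinates of $h$. Appending a few moment statistics prevents training error from being multiplied by $M$. Appending estimates on subcubes removes the cost of overlap.

Three questions remain. First, when $\Gamma>1$ and $\eps_0>0$, Corollary~\ref{cor:worst} determines the worst case only up to $O(\sqrt{\eps_0})$. Second, we obtain no rate for $\delta_\ell$, so the results are asymptotic in the block size. Third, for the exact block posterior mean and very large $M$, we do not know whether the exceptional set in Theorem~\ref{thm:uniform}(b) can be removed. Like the inequality that they extend, our results concern optimal aggregation, and the excess risk of a fitted aggregator must be added to them.

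\appendix
\section{Proofs and Derivations}

We write $\|X\|_2=(\E\|X\|^2)^{1/2}$. Unless the shape is fixed, $o(1)$ denotes a term that does not depend on the maps and tends to zero along every sequence of configurations with $\ell\to\infty$. This is the same as a bound by $\delta_\ell$. The weights $w_j$ are those of Lemma~\ref{lem:geometry}(a). For a block statistic $F$ we put $\bar F=\sum_jw_jF_j$.

\subsection{Proof of Lemma~\ref{lem:geometry}}

Let $p=1$, with left endpoints $a_j$. Let $w$ minimize the quadratic form in \eqref{eq:Gamma} over nonnegative weights, with minimum $\mu$, and put $\varphi(x)=\sum_kw_k(\ell-|x-a_k|)_+$. The optimality conditions give $\varphi(a_j)\ge\mu$ for all $j$, with equality if $w_j>0$. The function $\varphi$ is convex between consecutive points of positive weight. It does not increase as $x$ moves outward beyond the extreme ones. Hence $\varphi\le\mu$ everywhere, and so $\varphi(a_j)=\mu$ for all $j$.

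For general $p$, the matrix $(|\D_j\cap\D_k|)$ is a Kronecker product. Products of the one-dimensional weights therefore also make $\sum_kw_k|\D_j\cap\D_k|$ constant in $j$. The matrix is positive semidefinite, so these weights are optimal among all real weights. This proves (a), and shows that $\Gamma$ is the product of the one-dimensional factors.

We have $\Gamma=N\int\omega^2$, where $\omega=n^{-1}\sum_jw_j\ind_{\D_j}$ integrates to one. Thus $\Gamma\ge1$, with equality for a tiling. For $p=1$, a subcover with no redundant member covers each point at most twice. If a fraction $f$ of $\D$ is covered twice, equal weights give
\[
\Gamma\le\frac{1+3f}{(1+f)^2}\le\min\{9/8,\ 1+f\}.
\]
For two blocks that overlap by one half, equal weights are optimal by symmetry and $f=1/3$, so $\Gamma=9/8$. This proves (b).

The subcover has at most $2N/\ell$ members. From each member, keep the pieces of length $\ell/k$ that start before the next member does, and keep all pieces of the last member. These pieces cover $\D$ at most twice, with $f\le2/k$. This proves (c).\BlackBox

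\subsection{Moment Bounds}

Davydov's inequality (Doukhan, 1994, Section~1.2) bounds a covariance by a universal constant times the square root of the strong mixing coefficient times the two $L^4$ norms. For statistics $F$ of $Y_A$ and $G$ of $Y_B$ as in Assumption~\ref{as:mixing}, it gives, for every $k$,
\begin{equation}
|\Cov_\theta(F,G)|\le C_k(1+|A|)^{1/2}r^{-k}(\E_\theta F^4\,\E_\theta G^4)^{1/4}.
\label{eq:davydov}
\end{equation}

\begin{lemma}
\label{lem:moments}
\begin{enumerate}
\item[(a)] Let $\xi$ be a statistic of a fixed cube, with every moment bounded uniformly in $\theta$. Its average $\xi_\nu$ over any $\nu$ nonoverlapping translates satisfies $\E_\theta\|\xi_\nu-\E_\theta\xi\|^{2k}\le C_k\nu^{-k}$ for all $k$.
\item[(b)] Call two blocks near if their lower corners are within distance $2\ell$, and far otherwise. Then $\sum_{\rm near}w_jw_k\le C_p/M$. If $F=F(\theta,\cdot)$ is a block statistic with $\sup_\theta\E_\theta\|F\|^4\le C$, then $\sum_{\rm far}w_jw_k\|\Cov_\theta(F_j,F_k)\|\le C/(Mn^2)$. Consequently,
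\begin{equation}
N\|\bar F-\E_\theta F\|_2^2\le C_p\,n\|F\|_2^2+C/n.
\label{eq:average}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\xi$ is scalar and centered. Expand the $2k$th power. For a $2k$-tuple of cubes, let $r$ be the largest distance from one member to the union of the others. By \eqref{eq:davydov}, the corresponding term decays faster than any power of $1+r$. If $r\le t$, joining members within distance $t$ leaves at most $k$ connected groups. There are therefore at most $C_k\nu^k(1+t)^{2kp}$ such tuples. Summing over $t$ proves the claim.

(b) Sort the corners into a lattice of bins of side $\ell/2$, and let $v_Q$ be the total weight in bin $Q$. Two blocks in one bin overlap in volume at least $2^{-p}n$. Hence $\sum_Qv_Q^2\le2^p\Gamma/M$. Since $2v_Qv_{Q'}\le v_Q^2+v_{Q'}^2$, the pairs with corners within distance $t\ell$ have total weight at most $C_pt^p/M$ for $t\ge1$. Blocks whose corners are more than $t\ell$ apart are at distance at least $(t-1)\ell$. Apply \eqref{eq:davydov} with large $k$ and sum over $t\ge2$. For \eqref{eq:average}, bound the near covariances by the Cauchy--Schwarz inequality.
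\end{proof}

Given an average $\psi_\nu$ as in (a), let $\tilde\theta$ be a measurable minimizer of $\|\psi_\nu-\E_\vartheta\psi\|$ over $\vartheta\in\Theta$. Assumption~\ref{as:pilot} gives $\|\tilde\theta-\theta\|\le2c^{-1}\|\psi_\nu-\E_\theta\psi\|$. Every box $W$ with large sides thus yields an estimator with
\begin{equation}
\sup_\theta\E_\theta\|\tilde\theta-\theta\|^{2k}\le C_k|W|^{-k}\qquad\text{for all }k.
\label{eq:pilotW}
\end{equation}
Taking alternate members of an irredundant subcover along each axis gives at least $2^{-p}M$ nonoverlapping blocks. The average of their pilot coordinates therefore yields \eqref{eq:pilot}.

\subsection{Scores and the Full-Data Risk}

Assumption~\ref{as:score} implies that $\E_\theta S_W=0$, and that $S_{W'}=\E_\theta(S_W\mid Y_{W'})$ for $W'\subset W$. Put $I_W=\Var_\theta S_W$. Then $\Cov_\theta(S_W,S_{W'})=I_{W'}$, and $I_W$ is translation invariant. By truncation, the gradient formula of Assumption~\ref{as:score} also holds for $\psi$. Limits in $W$ are taken over admissible boxes whose shortest side tends to infinity.

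\begin{lemma}
\label{lem:scores}
Fix $\theta$ in the interior of $\Theta$.
\begin{enumerate}
\item[(a)] $I_W/|W|$ converges to a matrix $J=J(\theta)$, with $C^{-1}\Id\preceq J\preceq C\,\Id$.
\item[(b)] For cubes $W,W'$ of side $\ell$, we have $\Cov_\theta(S_W,S_{W'})=|W\cap W'|J+o(n)$, uniformly in their positions.
\item[(c)] For a fixed shape, the vectors $S_W/\sqrt n$ with $W\in\{\D,\D_1,\dots,\D_m\}$ are jointly asymptotically centered normal, with covariances $|W\cap W'|J/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be admissible with shortest side $r$. Place translates $B_i$, $i\in\mathbb Z^p$, on a lattice with gaps $\sqrt r$. Let $\nu_W$ count those inside $W$, and put $\Sigma_W=\sum_{B_i\subset W}S_{B_i}$. The boxes $B_i$ and $B_j$ are at distance at least $\sqrt r\,\|i-j\|_\infty$, and $|B|\le r^{ap}$. So \eqref{eq:davydov} gives $\sum_{j\ne i}\|\Cov_\theta(S_{B_i},S_{B_j})\|\le C|B|/r$. Since $\Cov_\theta(S_W,\Sigma_W)=\nu_WI_B$, we obtain
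\begin{align}
\Cov_\theta(\Sigma_W,\Sigma_{W'})&=\nu_{W\cap W'}I_B+O(|W|/r),\label{eq:cov}\\
0\preceq\Var_\theta(S_W-\Sigma_W)&=I_W-\nu_WI_B+O(|W|/r).\label{eq:super}
\end{align}
For a unit vector $v$, it follows that
\[
\liminf_W\frac{v^\top I_Wv}{|W|}\ge(1+r^{-1/2})^{-p}\,\frac{v^\top I_Bv}{|B|}-\frac Cr.
\]
Taking the upper limit in $B$ shows that $v^\top I_Wv/|W|$ converges. Polarization gives the limit $J$, which is bounded by Assumption~\ref{as:score}.

For the lower bound, average $\psi$ over $\nu\asymp|W|$ translates in $W$. The covariance of $\psi_\nu$ with $v^\top S_W$ is the derivative of $\E_\theta\psi$ in direction $v$, which has norm at least $c$. Lemma~\ref{lem:moments}(a) and the Cauchy--Schwarz inequality give $c^2\le C\nu^{-1}v^\top I_Wv$. This proves (a).

Now let $B$ be a cube of side $\sqrt\ell$. Then $\nu_W|B|=|W|+o(n)$, uniformly over boxes with sides $O(\ell)$. By (a) and \eqref{eq:super}, $\E_\theta\|S_W-\Sigma_W\|^2=o(n)$ for the boxes in (b) and (c). So (b) follows from \eqref{eq:cov}.

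For (c), any linear combination of the $\Sigma_W/\sqrt n$ is a sum of $O(\ell^{p/2})$ terms carried by cubes at mutual distance at least $\ell^{1/4}$. Applying \eqref{eq:davydov} to one cube at a time shows that its characteristic function factorizes, up to $o(1)$. The fourth moments of the terms sum to $O(|B|/n)$, so Lyapunov's theorem applies.
\end{proof}

Define
\[
V=\E\tr J^{-1}\in(0,\infty),\qquad\Lambda_W=J^{-1}S_W/|W|,\qquad\Lambda_j=\Lambda_{\D_j}.
\]
Use Lemma~\ref{lem:scores}(b) for near pairs and Lemma~\ref{lem:moments}(b) for far pairs. By dominated convergence, $N\|\bar\Lambda\|_2^2=\Gamma V+o(1)$. Also $N\|\Lambda_\D\|_2^2\to V$. Finally $N\E(\bar\Lambda^\top\Lambda_\D)\to V$, because $\Cov_\theta(S_\D,S_{\D_j})=I_{\D_j}$. Therefore
\begin{equation}
N\|\bar\Lambda\|_2^2=\Gamma V+o(1),\qquad N\|\bar\Lambda-\Lambda_\D\|_2^2=(\Gamma-1)V+o(1).
\label{eq:linear}
\end{equation}

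Let $\mathcal A$ be the class of $C^1$ functions $A:\Theta\to\R^{q\times q}$ that vanish near the boundary. For a bounded estimator $t$ of $Y_W$ with bias $b(\theta)$, Assumption~\ref{as:score} gives $\E_\theta\{(t-\theta)^\top AS_W\}=\tr A+\sum_{i,j}A_{ij}\partial_jb_i$. Integration by parts against $\pi$ yields
\begin{equation}
\big|\E\{(t-\theta)^\top AS_W\}-\E\tr A\big|\le C_A\|t-\theta\|_2,\qquad A\in\mathcal A.
\label{eq:vantrees}
\end{equation}

\begin{lemma}
\label{lem:full}
Let $\hat\theta_W=\E(\theta\mid Y_W)$ have risk $R_W$, and put $\varrho_W=\hat\theta_W-\theta-\Lambda_W$. Then $|W|R_W\to V$ and $|W|\,\|\varrho_W\|_2^2\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:pilotW}, $|W|R_W$ is bounded. So \eqref{eq:vantrees} gives
\[
|W|\,\big\|\hat\theta_W-\theta-AS_W/|W|\big\|_2^2=|W|R_W-2\E\tr A+\E\tr(AJA^\top)+o(1).
\]
Letting $A\to J^{-1}$ in $L^2(\pi)$, we get $|W|\,\|\varrho_W\|_2^2=|W|R_W-V+o(1)$. It remains to show that $\limsup|W|R_W\le V$.

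Fix a cube $B$ of side $r$, with translates $B_i$ as above. Choose a finite sum $G=\sum_sa_s(\theta)F_s(Y_B)$, with $a_s\in C^1(\Theta;\R^q)$ and $F_s$ bounded, such that $\E\|G-\Lambda_B\|^4\le r^{-4p}$. This is possible because such sums are dense in $L^4$ of the joint law. Put $H(\theta)=\E_\theta(GS_B^\top)$. By Lemma~\ref{lem:scores}(a), as $r\to\infty$,
\begin{equation}
\|H-\Id\|_2\to0,\qquad r^p\|G\|_2^2\to V,\qquad\E\|G\|^4\le Cr^{-2p}.
\label{eq:G}
\end{equation}
Let $\mu_s(\theta)=\E_\theta F_s$, and let $\hat F_s$ be the average of $F_s$ over the $B_i\subset W$. With $\tilde\theta$ from \eqref{eq:pilotW}, set
\[
t=\tilde\theta+\sum_sa_s(\tilde\theta)\{\hat F_s-\mu_s(\tilde\theta)\}.
\]
For fixed $r$, both $\tilde\theta-\theta$ and $\hat F_s-\mu_s(\theta)$ are $O(|W|^{-1/2})$ in $L^4(P_\theta)$, uniformly in $\theta$. The functions $a_s$ and $\mu_s$ are $C^1$, and $H=\sum_sa_s\nabla\mu_s^\top$. Hence, with a remainder measured in $L^2$,
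\[
t-\theta=(\Id-H)(\tilde\theta-\theta)+\nu_W^{-1}\sum_{B_i\subset W}(G_i-\E_\theta G)+o(|W|^{-1/2}).
\]
The first term has squared norm at most $C\|H-\Id\|_2^2/|W|$. By \eqref{eq:davydov}, the second has squared norm at most $\nu_W^{-1}\{\|G\|_2^2+Cr^{-1}(\E\|G\|^4)^{1/2}\}$. Also $|W|/\nu_W\to(r+\sqrt r)^p$. Let $W$ grow, then let $r\to\infty$ and use \eqref{eq:G}.
\end{proof}

In particular $NR_Y^*\to V$ and $nR_\ell^*\to V$. We write $\varrho_j=\varrho_{\D_j}$. We shall also use the identity $\|t-\theta\|_2^2=R_Y^*+\|t-\hat\theta_\D\|_2^2$, which holds for every estimator $t$.

\subsection{Proof of Theorem~\ref{thm:reverse}}
\label{app:reverse}

The first two inequalities hold because $U$ is a function of $Z$, and $Z$ is a function of $Y_\D$. Projecting $u$ onto $\Theta$ does not increase $\eps$ and gives a function of $U$. So we may assume that $u\in\Theta$. Put $e=u-u^*$, so that $n\|e\|_2^2=\eps\{V+o(1)\}$. Then
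\[
\bar u-\hat\theta_\D=(\bar\Lambda-\Lambda_\D)+\bar e+(\bar\varrho-\varrho_\D).
\]
The weights are nonnegative, so Jensen's inequality and Lemma~\ref{lem:full} give
\[
N\|\bar e\|_2^2\le M\eps\{V+o(1)\},\qquad N\|\bar\varrho-\varrho_\D\|_2^2=M\,o(1).
\]
The vector $\bar\Lambda-\Lambda_\D$ has mean zero given $\theta$. We may therefore center $\bar e$ in the cross term. By \eqref{eq:average} and \eqref{eq:linear},
\begin{align*}
N\big|\E\{(\bar\Lambda-\Lambda_\D)^\top\bar e\}\big|
&\le N\|\bar\Lambda-\Lambda_\D\|_2\,\|\bar e-\E_\theta e\|_2\\
&\le C_pV\sqrt{(\Gamma-1)\eps}+(1+\eps)\,o(1).
\end{align*}
By the Cauchy--Schwarz inequality, the cross terms with $\bar\varrho-\varrho_\D$ are at most $M(1+\eps)\,o(1)/N$. Thus
\[
N(R_U^*-R_Y^*)\le N\|\bar u-\hat\theta_\D\|_2^2
\le V\Big\{\Gamma-1+M\eps+C_p\sqrt{(\Gamma-1)\eps}\Big\}+M(1+\eps)\,o(1).
\]
Divide by $NR_Y^*=V+o(1)$.\BlackBox

\subsection{Proofs of Theorem~\ref{thm:uniform} and Corollary~\ref{cor:design}}
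\label{app:uniform}

Again assume that $u\in\Theta$. Write $u_j=\theta+\Lambda_j+f_j$, where $f_j=e_j+\varrho_j$. Then $n\|f\|_2^2\le C(\eps+\delta_\ell)$, and $\E_\theta\|f\|^4$ is bounded. The bias $b(\theta)=\E_\theta u-\theta=\E_\theta f$ is $C^1$, with Jacobian
\[
\nabla b=\E_\theta(f_1S_{\D_1}^\top)+J^{-1}I_{\D_1}/n-\Id.
\]
The Cauchy--Schwarz inequality, Lemma~\ref{lem:scores}(a) and \eqref{eq:average} now give
\begin{equation}
\int_\Theta\|\nabla b\|^2\dd\theta\le C(\eps+\delta_\ell),\qquad
N\|\bar f-b(\theta)\|_2^2\le C(\eps+\delta_\ell).
\label{eq:bias}
\end{equation}

\emph{Part (a).} Let $s=N^{-1/2}$. For $x\in\Theta$, let $b_s(x)$ be the average of $b$ over the points of $\Theta$ within distance $s$ of $x$. This set has volume at least $s^q/C$. By \eqref{eq:pilot} and Markov's inequality,
\[
P_\theta(\|\tilde\theta-\theta-v\|\le s)\le C(1+\|v\|/s)^{-q-3}.
\]
Since $\Theta$ is convex, the integral of $\|b(\theta+v)-b(\theta)\|^2$ over $\Theta\cap(\Theta-v)$ is at most $\|v\|^2\int_\Theta\|\nabla b\|^2$. Jensen's inequality and \eqref{eq:bias} therefore give
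\[
\|b_s(\tilde\theta)-b(\theta)\|_2^2
\le Cs^{-q}\int_{\R^q}\frac{\|v\|^2\dd v}{(1+\|v\|/s)^{q+3}}\int_\Theta\|\nabla b\|^2\dd\theta
\le\frac{C(\eps+\delta_\ell)}N.
\]
The estimator $t=\bar u-b_s(\tilde\theta)$ is a function of $Z$, and
\[
t-\hat\theta_\D=(\bar\Lambda-\Lambda_\D)+\{\bar f-b(\theta)\}+\{b(\theta)-b_s(\tilde\theta)\}-\varrho_\D.
\]
Hence $N(R_Z^*-R_Y^*)\le\{\sqrt{(\Gamma-1)V}+C\sqrt\eps+o(1)\}^2$, which gives the stated bound. The claim about pilot coordinates was proved after \eqref{eq:pilotW}.

\emph{Part (b).} Put $\lambda=(\eps+\delta_\ell)^{1/3}$. We may assume that $\lambda$ is small, since otherwise $\Theta_0=\emptyset$ will do. Let $\mathcal M$ be the Hardy--Littlewood maximal function of $\|\nabla b\|\ind_\Theta$. For a $C^1$ function on a box one has
\[
\|b(x)-b(y)\|\le C\|x-y\|\{\mathcal M(x)+\mathcal M(y)\}
\]
(see Haj{\l}asz, 1996). Let $\Theta_0=\{\mathcal M\le\lambda\}$. By the $L^2$ maximal inequality and \eqref{eq:bias}, its complement has prior probability at most $C\lambda^3/\lambda^2=C\lambda$.

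On $\Theta_0$ the map $b$ is $C\lambda$-Lipschitz. So $\theta\mapsto\theta+b(\theta)$ has a $(1+C\lambda)$-Lipschitz inverse there. Kirszbraun's theorem extends this inverse to a map $g_0$ on $\R^q$ with the same constant. For $\theta\in\Theta_0$,
\[
\|g_0(\bar u)-\theta\|\le(1+C\lambda)\,\|\bar\Lambda+\bar f-b(\theta)\|.
\]
Take $g(U)=g_0(\bar u)$ and apply \eqref{eq:linear} and \eqref{eq:bias}.

\emph{The corollary.} The estimator in (a) uses only $U$ and $\tilde\theta$. Apply it to the configuration of subcubes, with $\tilde\theta$ computed from the pilot coordinates. Then use Lemma~\ref{lem:geometry}(b,c) and $2\sqrt{\eps'/k}\le\eps'+1/k$.\BlackBox

\subsection{Proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:worst}}
\label{app:sharp}

\emph{Construction.} Fix an interior point $\theta_0$. Let $O_x$ be the ball of radius $x\Delta$ about $\theta_0$, where $\Delta$ solves
\[
\int_{O_1}\|\theta-\theta_0\|^2\pi(\theta)\dd\theta=\eps_0V/n.
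\]
If $\eps_0=0$, these balls are taken to be empty, and the statements about them below are not needed. Otherwise $\Delta\asymp n^{-1/(q+2)}$, and the same integral over $O_x$ equals $\{x^{q+2}+o(1)\}\eps_0V/n$. Let $\tilde\theta_j$ be the estimator \eqref{eq:pilotW} on block $j$. Since $n\Delta^2$ grows like a power of $n$,
\begin{equation}
\sup_\theta P_\theta(\|\tilde\theta_j-\theta\|>x\Delta)=O(n^{-k})\qquad\text{for all }x>0\text{ and all }k.
\label{eq:tail}
\end{equation}
For a constant $\sigma>0$, define, with coordinatewise rounding,
\[
u_j=\begin{cases}\theta_0,&\tilde\theta_j\in O_1,\\[2pt]
\sigma n^{-1/2}\lfloor\sqrt n\,u_j^*/\sigma\rfloor,&\text{otherwise}.\end{cases}
\]
Let $h$ consist of $u$, the pilot coordinates, and the posterior means on the $k^p$ subcubes. Let $T$ select $u$. For large $k$, Corollary~\ref{cor:design} with $\eps'=0$ gives part (a).

\emph{Excess risk.} Let $E$ be the event $\tilde\theta_1\in O_1$, whose probability tends to zero. By \eqref{eq:tail},
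\[
\limsup n\|(\theta-\theta_0)\ind_E\|_2^2\le x^{q+2}\eps_0V\qquad\text{for every }x>1.
\]
The variable $\sqrt n(u_1^*-\theta)$ is the sum of a term bounded in $L^4$ and a term that tends to zero in $L^2$. So $n\|(u_1^*-\theta)\ind_E\|_2^2\to0$. Outside $E$ we have $n\|u_1-u_1^*\|^2\le q\sigma^2$. Hence $\limsup\eps\le\eps_0+q\sigma^2/V$, which is below $\eps_0+\zeta$ for small $\sigma$.

\emph{Risk inside the ball.} Let $t=\E(\theta\mid U)$, and let $t_0$ be its value when all $u_j$ equal $\theta_0$. Fix $x<1$. If $m$ is at most a power of $\ell$, then \eqref{eq:tail} shows that $t=t_0$ with probability tending to one, uniformly over $\theta\in O_x$. The integral of $\|t_0-\theta\|^2$ over a ball is smallest when $t_0$ is its center, and $\pi$ is continuous. Letting $x\uparrow1$, we obtain
\begin{equation}
N\,\E\big[\|t-\theta\|^2\ind(\theta\in O_1)\big]\ge\{1-o(1)\}M\eps_0V.
\label{eq:inside}
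\end{equation}
This proves part (c).

\emph{Risk outside the ball.} Now fix the shape, and put
\[
\Xi=S_\D-\frac M\Gamma\sum_jw_jS_{\D_j}.
\]
By Lemma~\ref{lem:geometry}(a) and Lemma~\ref{lem:scores}(c), for each $\theta$ the vector $\Xi/\sqrt N$ is asymptotically centered normal and independent of $(\sqrt n\Lambda_j)_{j\le m}$. We claim that
\begin{equation}
\|\E(\Xi\mid\theta,U)\|_2=o(\sqrt N).
\label{eq:hidden}
\end{equation}
It suffices to find, in every subsequence, a further subsequence along which this holds. By Lemma~\ref{lem:full}, we may assume that $n\E_\theta\|\varrho_1\|^2\to0$ for almost every $\theta$. Fix such an interior $\theta\ne\theta_0$. Given $\theta$, the array $U$ is a function of the integer array
\[
X=\Big(\lfloor\sqrt n\,u_j^*/\sigma\rfloor-\lfloor\sqrt n\,\theta/\sigma\rfloor,\ \ind(\tilde\theta_j\in O_1)\Big)_{j\le m}.
\]
The indicators tend to zero in probability. Each $\sqrt n(u_j^*-\theta)$ differs from $\sqrt n\Lambda_j$ by $o_P(1)$ and has a nondegenerate normal limit. So along any subsequence on which the fractional parts of $\sqrt n\theta/\sigma$ converge, $(X,\Xi/\sqrt N)$ converges in law to an independent pair. Tightness of $X$ and the fourth moment bound on $\Xi/\sqrt N$ then give
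\[
\E_\theta\|\E_\theta(\Xi\mid U)\|\le\sum_z\big\|\E_\theta\{\Xi\,\ind(X=z)\}\big\|=o(\sqrt N).
\]
Every subsequence contains one on which the fractional parts converge, so this restriction can be dropped. The fourth moment bound upgrades the convergence to $L^2(P_\theta)$. Dominated convergence in $\theta$ proves \eqref{eq:hidden}.

Let $A\in\mathcal A$ vanish near $\theta_0$. Theorem~\ref{thm:reverse} shows that $\|t-\theta\|_2=O(N^{-1/2})$. So \eqref{eq:hidden} gives $\E\{(t-\theta)^\top A\Xi\}\to0$. By \eqref{eq:vantrees}, Lemma~\ref{lem:scores}(b) and the Cauchy--Schwarz inequality,
\begin{align*}
\E\tr A+o(1)&=\frac M\Gamma\,\E\Big\{(t-\theta)^\top A\sum_jw_jS_{\D_j}\Big\}\\
&\le\Big(\frac N\Gamma\Big)^{1/2}\big\|(t-\theta)\ind(\theta\notin O_1)\big\|_2\,\big\{\E\tr(AJA^\top)+o(1)\big\}^{1/2}.
\end{align*}
Letting $A\to J^{-1}$ in $L^2(\pi)$ gives $\liminf N\E[\|t-\theta\|^2\ind(\theta\notin O_1)]\ge\Gamma V$. Adding \eqref{eq:inside} proves part (b).

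For Corollary~\ref{cor:worst}, the upper bound is Theorem~\ref{thm:reverse}. For the lower bound, apply Theorem~\ref{thm:sharp} with $\eps_0-\zeta$ in place of $\eps_0$, and let $\zeta\downarrow0$.\BlackBox

\subsection{Proof of Proposition~\ref{prop:quantile}}
\label{app:quantile}

The risks add over coordinates and levels, so fix one coordinate $i$ and one level $\tau$. Put $X=\sqrt N(\theta-\hat\theta_\D)_i$ and $\sigma^2(\theta)=(J^{-1})_{ii}$. Consider measurable $g(Y_\D,x)$ for which $|g|$, $|g'|$ and the Lipschitz constant of $g'$ are bounded by a fixed constant. Primes denote derivatives in $x$.

The gradient of $\theta\mapsto\E_\theta g(Y_\D,X)$ is $\E_\theta(gS_\D)$ plus $\sqrt N\,\E_\theta g'$ in coordinate $i$. Integrating by parts, for $A\in\mathcal A$,
\[
\E\{g\,(AS_\D)_i\}/\sqrt N=-\E(A_{ii}g')+O(N^{-1/2}).
\]
Let $A\to J^{-1}$ and use Lemma~\ref{lem:full}. This gives $\E(Xg)=\E(\sigma^2g')+o(1)$, uniformly in $g$.

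Choose a Lipschitz function $s_0$ on $\Theta$, with the same positive lower and upper bounds as $\sigma$, such that $\|s_0-\sigma\|_2\le\zeta$. Put $s=s_0(\hat\theta_\D)$, and let $\xi$ be an independent standard normal variable. For any statistic $c$ of $Y_\D$, Stein's equation
\[
s^2g'(x)-xg(x)=L_\tau(x,c)-\E\{L_\tau(s\xi,c)\mid Y_\D\}
\]
has a solution of the above kind. Indeed, for $s=1$ and a $1$-Lipschitz test function, the solution has $|g|,|g'|,|g''|\le2$ (Chen et al., 2011, Lemma~2.4), and the general case follows by scaling. Therefore
\[
\E L_\tau(X,c)=\E L_\tau(s\xi,c)+O(\zeta)+o(1),\qquad\text{uniformly in }c.
\]
The first term on the right is minimized at $c=sz_\tau$, where $z_\tau$ is the standard normal quantile. Its minimum is bounded away from zero.

So $(\hat\theta_\D)_i+z_\tau s_0(\hat\theta_\D)/\sqrt N$ attains the full-data risk up to $\{O(\zeta)+o(1)\}/\sqrt N$, and that risk is at least $C^{-1}N^{-1/2}$. Replace $\hat\theta_\D$ by $\E(\theta\mid Z)$ in this estimator. For large $\ell$, its risk changes by at most
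\[
2\|\E(\theta\mid Z)-\hat\theta_\D\|_2=2(R_Z^*-R_Y^*)^{1/2}.
\]
Since $\zeta$ is arbitrary and $NR_Y^*\to V$, the bound follows. The argument for $U$ is identical.\BlackBox

\subsection{Proof of Proposition~\ref{prop:models}}
\label{app:models}

\emph{A criterion for Assumption~\ref{as:score}.} Suppose that $Y_W$ is a function of a process $\Pi$ which, given a variable $\omega$ whose law is free of $\theta$, is Poisson with intensity density $\lambda_\theta(x,\omega)$. Suppose that $\theta\mapsto\lambda_\theta$ is $C^1$ in $L^1(\mathrm dx\,P(\mathrm d\omega))$, with derivative $\sigma_\theta\lambda_\theta$.

For bounded $F$, the series defining the Poisson expectation shows that it is a smooth function of the intensity in $L^1$. Its derivative at $x$ is the expectation of $F(\Pi+\delta_x)-F(\Pi)$, which is bounded. The chain rule and the Mecke equation (Last and Penrose, 2017, Chapters~4 and~19) show that $\E_\theta F$ is $C^1$, with gradient $\E_\theta(F\dot S)$, where
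\[
\dot S=\int\sigma_\theta\,(\mathrm d\Pi-\lambda_\theta\dd x),\qquad
\E_\theta\|\dot S\|^4\le C\,\E_\theta\Big\{\int\|\sigma_\theta\|^4\lambda_\theta+\Big(\int\|\sigma_\theta\|^2\lambda_\theta\Big)^2\Big\}.
\]
Assumption~\ref{as:score} then holds with $S_W=\E_\theta(\dot S\mid Y_W)$, provided that the right side is $O(|W|^2)$.

For Assumption~\ref{as:pilot}, we use the fact that an injective $C^1$ map with injective derivative on a compact box is bi-Lipschitz.

\emph{The LGCP.} The spectral density of $w$ is $f_\theta(v)=\kappa\rho^2(2\pi)^{-1}(1+\rho^2\|v\|^2)^{-3/2}$. It is comparable to $(1+\|v\|)^{-3}$ uniformly in $\theta$, and its logarithm has bounded first and second derivatives in $\theta$. Construct all the fields $w_\theta$ from one white noise $\omega$, using the spectral representation with amplitude $\sqrt{f_\theta}$. Then $\gamma+w_\theta(x)$ is $C^1$ in $\theta$ in every $L^r$, uniformly in $x$. It and its derivative $\sigma_\theta$ are Gaussian with bounded means and variances. The criterion applies with $\lambda_\theta=e^{\gamma+w_\theta}$ on $W$.

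For mixing, let $\chi$ be smooth, equal to zero for $\|x\|\le1/2$ and to one for $\|x\|\ge1$. Between sets at distance $r\ge1$, the covariance agrees with $\kappa e^{-\|x\|/\rho}\chi(x/r)$. The derivatives of this function up to order four have $L^1$ norms at most $Ce^{-r/C}$. Its Fourier transform is therefore at most $Ce^{-r/C}f_\theta$ in modulus. Hence linear functionals of $w$ on the two sets have correlation at most $Ce^{-r/C}$. For Gaussian fields, the largest linear correlation equals the maximal correlation of the $\sigma$-fields (Kolmogorov and Rozanov, 1960). Given $w$, the two patterns are independent, and each depends on $w$ only on its own set. Assumption~\ref{as:mixing} follows.

Let $\psi$ consist of the count in the unit square and, for $i=1,2$, the number of ordered pairs with first point in that square and distance in $(i-1,i]$. All moments are bounded. The means are
\[
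\bar\lambda=e^{\gamma+\kappa/2},\qquad2\pi\bar\lambda^2\int_{i-1}^i\exp\big(e^{\log\kappa-r/\rho}\big)\,r\dd r\quad(i=1,2).
\]
A finite or infinitesimal change of $(\kappa,\rho)$ alters $\log\kappa-r/\rho$ by a nonzero affine function of $r$. Such a function has a strict constant sign on $(0,1)$ or on $(1,2)$. So the mean map and its derivative are injective, and Assumption~\ref{as:pilot} holds.

\emph{The Hawkes process.} We use the cluster representation (Hawkes and Oakes, 1974). A cluster consists of a root position, an ordered tree with $\nu$ vertices and offspring numbers $c_v$, and a displacement $x_e$ on each edge. Clusters form a Poisson process with intensity density
\[
\lambda_\theta=e^{\beta-\alpha\nu}\alpha^{\nu-1}\prod_v(c_v!)^{-1}\prod_ek_\theta(x_e).
\]
The first two derivatives of $\log\lambda_\theta$ are bounded by $CH$, where $H=\nu+\sum_e\|x_e\|$. The total progeny of a subcritical Poisson branching process has an exponential moment, and so do the displacements. Hence $H$ has an exponential moment, uniformly in $\theta$.

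Let $\Pi$ consist of the clusters with a point in $W$. For a given tree and displacements, the root positions with this property have measure at most $\nu|W|$. Thus $\int H^r\lambda_\theta\le C_r|W|$ for every $r$. The bound $\lambda_{\theta'}\le\lambda_\theta e^{C\|\theta'-\theta\|H}$ and dominated convergence give continuous differentiability in $L^1$. The criterion therefore applies.

The expected number of clusters that meet both $A$ and $B$ is at most $e^\beta|A|\,\E_\theta\{\nu\,\ind(H\ge r)\}\le C|A|e^{-r/C}$. Deleting these clusters makes $Y_A$ and $Y_B$ independent. This gives Assumption~\ref{as:mixing}. The cluster representation also shows that counts in bounded sets have all moments bounded.

The intensity is $\bar\lambda=e^\beta/(1-\alpha)$. Put $g=\sum_{i\ge1}\alpha^ik_\theta^{*i}$ and $\check g(x)=g(-x)$. Classifying pairs in one cluster by their last common ancestor gives the covariance density $c_\theta=\bar\lambda(g+\check g+g*\check g)$. This is a $C^1$ function of $\theta$ in $L^1(\R^3)$, and its Fourier transform satisfies $1+\hat c_\theta/\bar\lambda=|1-\alpha\hat k_\theta|^{-2}$. At the frequencies $v_1=(0,0,0)$, $v_2=(1,0,0)$ and $v_3=(0,0,1)$, this equals
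\[
(1-\alpha)^{-2},\qquad\{1-\alpha(1+\phi^2)^{-3/2}\}^{-2},\qquad\frac{1+\eta^2}{(1-\alpha)^2+\eta^2}.
\]
These values determine $\alpha$, $\phi$ and $\eta$ in turn, each with nonzero derivative. So the map $\theta\mapsto(\bar\lambda,\hat c_\theta(v_1),\hat c_\theta(v_2),\hat c_\theta(v_3))$ is bi-Lipschitz. Truncating the Fourier integrals to $\|x\|\le R$ changes it by an amount that tends to zero in $C^1(\Theta)$. It thus remains bi-Lipschitz for some finite $R$.

Let $\psi$ consist of the count in the unit cube and the three sums of $\cos\{v_i^\top(x'-x)\}$ over pairs of points with $x$ in that cube and $0<\|x'-x\|\le R$. Its mean is the truncated map, with fixed multiples of $\bar\lambda^2$ added to the last three coordinates. That change is bi-Lipschitz on bounded sets, so Assumption~\ref{as:pilot} holds.\BlackBox

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

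Blocker, A. W. and Meng, X.-L. (2013). The potential and perils of preprocessing: Building new foundations. \emph{Bernoulli}, 19:1176--1211.

Borovkov, A. A. and Sakhanenko, A. I. (1980). On estimates of the expected quadratic risk. \emph{Probab. Math. Statist.}, 1:185--195.

Chen, L. H. Y., Goldstein, L., and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

Doukhan, P. (1994). \emph{Mixing: Properties and Examples}. Springer.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79.

Gouri\'eroux, C., Monfort, A., and Renault, E. (1993). Indirect inference. \emph{J. Appl. Econometrics}, 8:S85--S118.

H\'ajek, J. (1956). Linear estimation of the mean value of a stationary random process with convex correlation function (in Russian). \emph{Czechoslovak Math. J.}, 6:94--117.

Haj{\l}asz, P. (1996). Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.}, 5:403--415.

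Hawkes, A. G. (1971). Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika}, 58:83--90.

Hawkes, A. G. and Oakes, D. (1974). A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.}, 11:493--503.

Hector, E. C. and Lenzi, A. (2025). When the whole is greater than the sum of its parts: Scaling black-box inference to large data settings through divide-and-conquer. arXiv:2412.20323.

Jiang, H., Wang, Y., and Yang, Y. (2026). Neural estimation with Deep Sets: Sample-size transfer and statistical efficiency. arXiv:2612.21119.

Kagan, A. and Landsman, Z. (1997). Statistical meaning of Carlen's superadditivity of the Fisher information. \emph{Statist. Probab. Lett.}, 32:175--179.

Kang, B., Zammit-Mangion, A., Schliep, E. M., and Schick, R. S. (2026). Divide-and-conquer neural Bayes estimation for spatial and spatiotemporal point process models. arXiv:2610.27619.

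Kolmogorov, A. N. and Rozanov, Y. A. (1960). On strong mixing conditions for stationary Gaussian processes. \emph{Theory Probab. Appl.}, 5:204--208.

Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

M{\o}ller, J., Syversveen, A. R., and Waagepetersen, R. P. (1998). Log Gaussian Cox processes. \emph{Scand. J. Statist.}, 25:451--482.

Ou, R., et al. (2021). Scalable Bayesian inference for time series via divide-and-conquer. arXiv:2106.11043.

R\"odder, A., Hentschel, M., and Engelke, S. (2025). Theoretical guarantees for neural estimators in parametric statistics. arXiv:2506.18508.

Rosenblatt, J. D. and Nadler, B. (2016). On the optimality of averaging in distributed statistical learning. \emph{Inf. Inference}, 5:379--404.

Ryd\'en, T. (1994). Consistent and asymptotically normal parameter estimates for hidden Markov models. \emph{Ann. Statist.}, 22:1884--1895.

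Sainsbury-Dale, M., Zammit-Mangion, A., and Huser, R. (2024). Likelihood-free parameter estimation with neural Bayes estimators. \emph{Amer. Statist.}, 78:1--14.

Tukey, J. W. (1948). Approximate weights. \emph{Ann. Math. Statist.}, 19:91--92.

Wehenkel, A., Kagan, M., Heinrich, L., and Pollard, C. (2026). It just takes two: Scaling amortized inference to large sets. arXiv:2605.07972.

Zhang, Y., Duchi, J. C., and Wainwright, M. J. (2013). Communication-efficient algorithms for statistical optimization. \emph{J. Mach. Learn. Res.}, 14:3321--3363.

\endgroup
\end{document}
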